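\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Band-Edge Dressing and the Pair-Resonance Scale in Aperiodic Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fermions in the potential $h\cos(2\pi\beta i^n+\phi)$ with random interactions
$V_{ij}/|i-j|^\alpha$, long resonant pairs were predicted to appear at
$x^{4-2n-\alpha}\ln x\propto h^2/(Vt_0)$ for all $0<\alpha<2$. We prove a Poisson law for
the number of matched bond pairs, with its exact mean and without coarse graining. The
logarithm is sensitive to the hops into and out of a resonant bond, which were previously cut.
Restoring them replaces its coefficient $\alpha$ by $\min(\alpha,1-\alpha)$ at $n=1/2$,
$\alpha<1$, and removes it from the bond-pair count for $\alpha>\max(2n,1/2)$. Where the
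logarithm survives, flipping the matched pairs creates no new long pair.
\end{abstract}

\maketitle

\emph{Introduction.}---Power-law interactions are thought to destroy many-body localization
through resonant pairs. Two distant two-level systems exchange an excitation, the exchange
shifts other levels, and new pairs come into resonance~\cite{Burin,Yao,Gornyi,TM}. This argument
starts from the length $x_{\rm pair}$ at which long pairs first appear.
Prasad~\cite{Letter,Companion} recently calculated it for a slowly varying
potential~\cite{GF,DHX} with random interactions, a chain studied numerically in
Ref.~\cite{PG}, and found
\begin{equation}
 x_{\rm pair}^{4-2n-\alpha}\ln x_{\rm pair}\propto h^2/(Vt_0),\qquad 0<\alpha<2 .
\label{old}
\end{equation}
The logarithm persists across $\alpha=2n$, where isolated resonant bonds give way to runs
broken up by the Hartree field. The derivation coarse grains the deterministic comb of
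resonances, a step that is checked numerically. It assumes a regular matching law for large
clusters and leaves out the corner $2n<\alpha\le1/2$. It also diagonalizes each resonant object
with the hopping across its boundary switched off. This gives all isolated bonds the same
minimum splitting $2t_0$, and that common band edge produces the logarithm.

Here we count matched bonds rigorously, with and without the boundary hopping. Without it, we
prove Eq.~\eqref{old} for bond pairs, including the omitted corner, and obtain the constant and
the full distribution. With it, the law changes. The edge moves by an amount that depends on
position, so the coefficient of the logarithm falls continuously to zero at
\[
 \alpha_c=\max(2n,1/2).
\]
Beyond $\alpha_c$ the edge singularity disappears for any nonzero boundary hopping. Finally, we
address the cascade question raised in Ref.~\cite{Letter}. Below $\alpha_c$, the pairs present
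at $x_{\rm pair}$ produce no second generation of long resonant pairs. Proofs are in the
Supplemental Material (SM).

\emph{Model and pair count.}---The Hamiltonian on $L$ sites is
\begin{equation}
 H=-t_0\sum_i(c_i^\dagger c_{i+1}+{\rm h.c.})+\sum_ih_in_i+\sum_{i<j}U_{ij}n_in_j ,
\end{equation}
with $h_i=h\cos(2\pi\beta i^n+\phi)$ and $U_{ij}=V_{ij}/|i-j|^\alpha$. We fix $\beta,V,t_0>0$,
$0<n<1$ and $0<\alpha<2$. The phase $\phi$ is uniform, and the $V_{ij}$ are independent and
uniform on $[-V,V]$. The reference Fock state is drawn at infinite temperature, each site being
occupied independently with probability $1/2$.

Following Ref.~\cite{Letter}, the detuning of bond $i$ is $\Delta_i=\delta_i+\eta_i$, where
\[
 \delta_i=h_{i+1}-h_i,\qquad \eta_i=\sum_{j\ne i,i+1}(U_{i+1,j}-U_{ij})n_j .
\]
A bond is resonant if $|\Delta_i|<t_0$, and an island is a maximal run of resonant bonds. We
call a one-bond island holding one particle a \emph{single}.

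A single carries the doublet $|10\rangle,|01\rangle$. Across each adjacent bond exactly one of
these two states can hop, which gives two further Fock states. Let $H_i^\lambda$ be $H$
restricted to these four states, with the two boundary hoppings multiplied by a fixed
$\lambda\in[0,1]$. Reference~\cite{Letter} has $\lambda=0$, while the amplitude in $H$ is
$\lambda=1$. The pseudospin states $|\pm\rangle$ are the two eigenvectors with the largest
weight on the doublet, ties being broken by energy. They have splitting $\Omega_i$ and
transition density $m^i_a=\langle-|n_a|+\rangle$. Two singles are \emph{matched} if
\begin{equation}
 |\Omega_i-\Omega_j|<|J^\perp_{ij}|,\qquad J^\perp_{ij}=\sum_{a,b}U_{ab}m^i_am^j_b .
\label{match}
\end{equation}
At $\lambda=0$ the window is $|J^{zz}_{ij}|\,4t_0^2/(\Omega_i\Omega_j)$, with
$4J^{zz}_{ij}=U_{ij}-U_{i,j+1}-U_{i+1,j}+U_{i+1,j+1}$, exactly as in Ref.~\cite{Letter}.

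Long pairs are those with $(i/L,j/L)$ in a fixed closed polygon
$\mathcal R\subset\{0<x<y<1\}$ of positive area, for example a shell of separations
proportional to $L$. Let $Z$ be the number of long matched pairs and $\Lambda=\E Z$. The scale
$x_{\rm pair}$ is the length at which $\Lambda$ reaches one. We take $L,h\to\infty$ with
\begin{equation}
 \mu\equiv\frac{Vt_0}{h^2}L^{4-2n-\alpha}=L^{o(1)} .
\end{equation}
Our control of the comb requires
\begin{equation}
 n<\tfrac13+\tfrac12\max(\alpha,1-\alpha).
\label{cond}
\end{equation}
This holds for every $\alpha$ when $n<7/12$, hence in the principal case $n=1/2$, and for every
$n$ when $\alpha\ge2n$.

\emph{The dressed band edge.}---At $\lambda=0$ the splitting is
$\Omega=\sqrt{\Delta^2+4t_0^2}$, and its density diverges as $(\Omega-e)^{-1/2}$ at the edge
$e=2t_0$. Two such densities with edges $e_i,e_j$ match within a window $w$ with probability
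proportional to
\begin{equation}
 w\ln\frac{t_0}{\max(w,|e_i-e_j|)} .
\label{cutoff}
\end{equation}
Since $w\sim VL^{-\alpha}$, even an edge shift that vanishes as a power of $L$ can change the
leading term.

Boundary hopping supplies such a shift. Each doublet state loses weight to the virtual states,
which reduces the tunneling between them. For large neighboring detunings (SM, Lemma 2),
\begin{equation}
 e_i\simeq2t_0-\lambda^2t_0^3\big(\Delta_{i-1}^{-2}+\Delta_{i+1}^{-2}\big).
\label{edge}
\end{equation}
Let $w_0(x)=2t_0x^{2-2n}/[(2\pi\beta n)^2h]$ be the bare run width of Ref.~\cite{Letter}. When
the curvature of the potential dominates the Hartree field, $|\Delta_{i\pm1}|\simeq2t_0/w_0$, so
\begin{equation}
 e(x)\simeq2t_0\big[1-\tfrac14\lambda^2w_0(x)^2\big].
\label{edgex}
\end{equation}
The two members of a long pair therefore have edges that differ by
$L^{\alpha-2n+o(1)}$. This exceeds the matching window once $\alpha>n$. When the Hartree field
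dominates instead, its variance grows as $L^{1-2\alpha}$, and the edges differ randomly by the
inverse of that variance.

\emph{The pair-resonance scale.}---These estimates give the exact coefficient. Define
\begin{equation}
 \mathcal C=\frac{7}{60\pi^4\beta^2n^2}\iint_{\mathcal R}
 \frac{(xy)^{1-n}}{(y-x)^\alpha}\,\dd x\,\dd y .
\end{equation}
For $\alpha>1/2$ define also, on the infinite chain, the isolation factor
\[
 \theta=\Pr\big(|\eta_{1}-\eta_0|\ge t_0,\ |\eta_{-1}-\eta_0|\ge t_0\ \big|\ n_0\ne n_1\big).
\]

\textbf{Theorem 1.} \emph{Assume Eq.~\eqref{cond} and $\mu\ln L\to u\in(0,\infty)$. Then
$\Lambda\to\mathcal C\gamma u$, and $Z$ converges in law to a Poisson variable with this mean.
For $\lambda=0$, $\gamma=\alpha$ if $\alpha\le\alpha_c$ and $\gamma=\alpha\theta$ if
$\alpha>\alpha_c$. For every $\lambda>0$,}
\begin{equation}
 \gamma=\min\{\alpha,\ \max(2n-\alpha,\,1-2\alpha,\,0)\}.
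\label{gamma}
\end{equation}

Whenever $\gamma>0$, the proportionality in Eq.~\eqref{old} becomes
\begin{equation}
 x_{\rm pair}^{4-2n-\alpha}\ln x_{\rm pair}\simeq\frac{h^2}{\mathcal C\gamma Vt_0},
\label{new}
\end{equation}
and the probability of finding no long pair tends to $\exp(-\mathcal C\gamma u)$. Correlations
from the common phase $\phi$ drop out of the limit. The factor $\theta$ is positive wherever
the Hartree field can fragment a run (End Matter). The case $\lambda=0$ thus confirms the
bond--bond channel of Ref.~\cite{Letter}.

Equation~\eqref{gamma} corrects that channel (Table~\ref{tab}). At $n=1/2$, $\alpha=3/4$, for
example, cutting the boundary hopping overcounts the pairs by a factor of three. For
$1-2n<\alpha<2n$, which is all of $0<\alpha<1$ at $n=1/2$, larger islands are asymptotically
absent (End Matter). There $Z$ is the count over all islands.

\begin{table}[t]
\caption{Coefficient $\gamma$ of the logarithm at $n=1/2$.}
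\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $0<\alpha\le\frac12$ & $\frac12<\alpha\le1$ & $1<\alpha<2$\\
\colrule
$\lambda=0$ & $\alpha$ & $\alpha$ & $\alpha\theta$\\
$\lambda>0$ & $\alpha$ & $1-\alpha$ & $0$
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Matching on the fragmented side.}---For $\alpha>\alpha_c$, singles still have finite
density, but their neighbors are detuned only by $O(t_0)$. No expansion is available, and we
use a property of eigenvalue differences instead. A dimer splitting depends on one detuning,
so its minimum gives an inverse square root. A dressed splitting depends on three. We show that
its Hessian has rank at least two at every stationary point (SM, Lemma 3). Its van Hove
singularities are then at most logarithmic, hence square integrable.

\textbf{Theorem 2.} \emph{Let $\lambda>0$ and $\alpha>\alpha_c$. For every $V>0$ there are
$c,C>0$, independent of $h$ and $L$, such that $c\mu\le\Lambda\le C\mu$ for large $L$. The same
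bounds hold if islands of two, three and four bonds are also counted, each represented by its
two lowest states as in Ref.~\cite{Letter}.}

These objects therefore reach order-one pair count at
\begin{equation}
 x_{\rm pair}^{4-2n-\alpha}\asymp h^2/(Vt_0),\qquad\alpha_c<\alpha<2,
\label{nolog}
\end{equation}
with no logarithm. At the scale of Eq.~\eqref{old} they form a long pair with probability only
$O(1/\ln L)$. The theorem holds on both sides of the fragmentation threshold $V_*$ of
Ref.~\cite{Letter}. Its proof also establishes, up to four bonds, the absence of a matching
singularity that was observed there numerically.

\emph{Second-generation resonances.}---Flipping pseudospin $i$ changes the mean density by
$\pm d^i_a$, where $d^i_a=\langle+|n_a|+\rangle-\langle-|n_a|-\rangle$. Every other bond then
sees the extra potential $\pm\sum_{a\ne b}U_{ba}d^i_a$ on site $b$. This is spectral
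diffusion~\cite{Gornyi,TM}. In the usual setting it shifts a mismatch by an amount comparable
to the matching window.

The pairs that make up the logarithm, however, lie near the band edge, where $d^i\to0$. Like a
qubit at its optimal point~\cite{Vion}, each member has a transition dipole but almost no static
one.

\textbf{Theorem 3.} \emph{In the setting of Theorem 1, let $\lambda>0$ and $\alpha<\alpha_c$.
Flip any subset of the pseudospins in long matched pairs, in either direction. Add the
resulting potentials and recompute all singles and their matches. With probability tending to
one, every such choice leaves the set of long matched pairs unchanged.}

Repeated resonant exchange among these pairs therefore reaches at most $2^Z$ pseudospin
configurations.

\emph{Discussion.}---The change of the local objects at $\alpha_c$ is visible at long distances
once boundary hopping is kept. The bond logarithm weakens on approaching $\alpha_c$ and is
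absent beyond it. This is consistent with the logarithmic slopes measured in
Ref.~\cite{Letter}, because those diagonalizations have $\lambda=0$.

Three limitations remain. First, these are theorems about resonance counting with one shell of
virtual states. Where Eq.~\eqref{edgex} applies, power counting indicates that further shells
do not change it (End Matter). Above $\alpha_c$ no finite truncation has a small parameter, and
Theorem 2 shows that the logarithm is unstable to the first correction. Second, we do not
control islands of five or more bonds above $\alpha_c$, nor the rare multi-bond islands that
can occur for $1/3\le\alpha\le1-2n$ with $\alpha<\alpha_c$, or at $\alpha=\alpha_c$. Extending
Eq.~\eqref{nolog} to all islands needs the bounded matching density assumed in
Ref.~\cite{Letter}. Third, Theorem 3 does not imply localization. Short pairs and off-resonant
intermediate states are not included, and the latter can generate a logarithm of different
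origin~\cite{Gornyi,TM}.

\section*{End Matter}

The notation is that of the SM.

\emph{When singles are the only objects.}---By Hoeffding's inequality, all $|\eta_i|$ are at
most $\sigma\ln L$, except with probability smaller than any power of $1/L$. A resonant bond
then has $|\delta_i|\le2\sigma\ln L$, so $|\delta_{i\pm1}-\delta_i|\asymp\kappa$ by
Eq.~\eqref{curv}. For $1-2n<\alpha<2n$ the ratio $\kappa/\sigma$ grows as a power of $L$, and
neither neighbor is resonant. Also, by Sec.~S2 the expected number of adjacent resonant bonds
is $O(N/\sigma)$. This tends to zero for $\alpha<1/3$.

\emph{The isolation factor.}---Fragmentation requires $\Pr(|\eta_0|>t_0)>0$, which for
$\alpha>1$ means $V>V_*=t_0/[4\zeta(\alpha)-2]$~\cite{Letter}. If it holds, fill a long stretch
around the bond. On that stretch take $U_{1j}$ near its maximum and $U_{0j}$ near its minimum
($j\ne0,1$), and take the other couplings near zero. With positive probability this gives
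$\eta_0>t_0$ and $\eta_{\pm1}<0$, so $\theta>0$. For $\alpha>1$ and $V<V_*/2$ all
$|\eta_i|<t_0/2$, so $\theta=0$. Singles then miss the band edge even at $\lambda=0$.

\emph{Further shells.}---The following is power counting and is not used in the proofs.
A virtual hop across a bond $b$ with $|b-i|\ge2$ shifts both pseudospin levels equally at order
$1/\Delta_b$. At order $1/\Delta_b^2$ it distinguishes them only through $d^i$, which is
$O(w_0)$ at the edge. Its effect on Eq.~\eqref{edgex} is thus $O(w_0^3)$. Away from accidental
degeneracies, fourth-order terms are no larger.

\clearpage
\onecolumngrid
\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Section~S1 proves equidistribution of the comb, Sec.~S2 treats the Hartree fields, and Sec.~S3
the local spectra. Section~S4 combines these into matching bounds. Theorems 1--3 are proved in
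Secs.~S5--S7.

Set $t_0=1$. Fix $\epsilon>0$ such that $\epsilon\le x$, $y\le1-\epsilon$ and $y-x\ge\epsilon$
on $\mathcal R$. Only bonds with $i/L\in[\epsilon,1-\epsilon]$ are considered. Constants $c,C$
may depend on the fixed parameters and change from line to line. Put
\[
 N=\frac{L^{2-n}}h,\quad q=L^{-\alpha},\quad \sigma^2=\sum_{r=1}^Lr^{-2\alpha},\quad
 \kappa=hL^{2n-2},\quad K=\max(\kappa,\sigma).
\]
Then $|J^\perp|\le Cq$ for long pairs, and
\begin{equation}
 \mu=VN^2q,\qquad \kappa^2=VL^{2n-\alpha}/\mu,\qquad
 N\sigma=L^{\max(\alpha,1-\alpha)/2+o(1)},\qquad
 K^2=L^{\max(2n-\alpha,1-2\alpha,0)+o(1)}.
\label{scales}
\end{equation}
If $\alpha\le\alpha_c$ and $\mu\to0$, then $K\to\infty$. If $\alpha>\alpha_c$, then
$\kappa\to0$ and $\sigma$ converges.

\section*{S1.\ Equidistribution of the comb}

We have $\delta_i=-g_i\sin(\vartheta_i+\phi)$, where, with $x=i/L$,
\[
 g_i=2\pi\beta n\,x^{n-1}(L/N)[1+o(1)],\qquad
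 \vartheta_i=2\pi\beta(i+\tfrac12)^n+O(L^{n-2}).
\]
Differentiating the potential twice gives $\delta_{i+r}-\delta_i=O(\kappa)$ for fixed $r$.
Near a turning point, meaning $|\delta_i|=o(g_i)$, it gives
\begin{equation}
 |\delta_{i+r}-\delta_i|=|r|\,c_x\kappa\,[1+o(1)],\qquad c_x=(2\pi\beta n)^2x^{2n-2}.
\label{curv}
\end{equation}

\textbf{Lemma 1.} \emph{Assume Eq.~\eqref{cond}. Let $F(x,y)$ be piecewise continuous with
$|F|\le C\exp(-c|y|)$. Then, in $L^2(\dd\phi)$,}
\[
 \frac1{N\sigma}\sum_iF(i/L,\delta_i/\sigma)\to\iint F(x,y)\rho(x)\,\dd x\,\dd y,
 \qquad\rho(x)=\frac{x^{1-n}}{2\pi^2\beta n}.
\]

This is a mesoscopic version of the pair-correlation problem for $\beta i^n$ modulo one.
The microscopic problem, for smaller $n$, is treated in Ref.~\cite{LST} and, by a similar
reduction to lattice points, in Ref.~\cite{Lattice}. We use van der Corput's
theorem~\cite{Kratzel}: if $f\in C^2$ and $|f''|\asymp\ell\le1$ on an interval of length at
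most $L$, the sum of $\{f(j)\}-\frac12$ over its integers is $O(L\ell^{1/3}+\ell^{-1/2})$.

\emph{Proof.} Put $M=L/(N\sigma)$, so that $1\ll M\ll L$. Fix an interval $I$ and $b>0$. Let
$S$ count the $i\in LI$ for which $\vartheta_i+\phi$ lies in a given arc of length $b/M$. Then
\[
 \E S\simeq\frac{L|I|b}{2\pi M},\qquad \E S^2=\frac1{2\pi}\int_0^{b/M}\Pi(s)\,\dd s,
\]
where $\Pi(s)$ counts the $(i,j)\in(LI)^2$ with $\vartheta_j-\vartheta_i$ within $s$ of some
$2\pi k$. We claim that, uniformly for $s=O(1/M)$,
\begin{equation}
 \Pi(s)=(L|I|)^2s/\pi+o(L^2/M).
\label{Pi}
\end{equation}
Dropping the error in $\vartheta_i$ changes $s$ by $o(1/M)$. The term $k=0$ contributes
$O(L+L^{2-n}/M)=o(L^2/M)$. For $1\le k\le CL^n$ we count half-integer points between the two
curves $Y_{k\pm s/2\pi}$, where
\[
 Y_k(\xi)=(\xi^n+k/\beta)^{1/n},\qquad
 |Y_k''|=\frac{(1-n)k}{\beta\,\xi^{n+1}}\Big(1+\frac{k}{\beta\xi^n}\Big)^{1/n-2}
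 \asymp kL^{-1-n}.
\]
The count equals the sum of the vertical widths plus two sums of fractional parts. Each width
is $(s/\pi)\partial_kY_k[1+o(1)]$. Summing over $k$ gives a Riemann sum of mesh
$O(L^{1-n})=o(L)$, so the widths add up to $[\frac12+o(1)](L|I|)^2s/\pi$. End effects are
absorbed by moving the endpoints of $LI$ by $o(L)$. The fractional parts contribute at most
\[
 C\sum_{k\le CL^n}\big(L^{2/3}+L^{(1+n)/2}k^{-1/2}\big)=O(L^{n+2/3}).
\]
By Eqs.~\eqref{cond} and \eqref{scales} this is $o(LN\sigma)=o(L^2/M)$. Negative $k$ contribute
equally, which proves Eq.~\eqref{Pi}. Hence $S/\E S\to1$ in $L^2$.

The condition $\delta_i/\sigma\in[y_1,y_2]$ selects two arcs, each of length
$(y_2-y_1)\sigma/g_i$ to leading order. Subdividing the $x$ range and bounding $F$ above and
below by step functions proves the lemma for compact support. For the tails, cover the circle
by arcs of length $1/M$. Each has a count of $L^2$ norm $O(N\sigma)$, and
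$|F|\le C\exp(-cr)$ on the $r$th arc from $\pi\mathbb Z$. \hfill$\square$

\section*{S2.\ Hartree fields}

Let $\mathcal B$ be a set of boundedly many sites containing those under study. Condition on
$\phi$, on the occupations, and on the couplings inside $\mathcal B$. The fields
$X_a=\sum_{j\notin\mathcal B}U_{aj}n_j$, $a\in\mathcal B$, involve disjoint sets of couplings
and are therefore independent. The $X_a/\sigma$ are uniformly sub-Gaussian, and the densities
of the $X_a$ obey
\begin{equation}
 p_a(x)\le T\sigma^{-1}\exp(-c|x|/\sigma),\qquad |p_a'(x)|\le T\sigma^{-2}.
\label{dens}
\end{equation}
Here and below $T\ge1$ denotes a function of the occupations whose moments are bounded
uniformly in $L$ and in the positions. It may change from line to line.

To prove Eq.~\eqref{dens}, let $r_a$ be the least positive integer such that every shell
$2^k\le|j-a|<2^{k+1}$ with $r_a\le2^k\le\epsilon L/4$ is at least one quarter full.
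Hoeffding's inequality gives $\Pr(r_a>r)\le C\exp(-cr)$. We discard the event that some
$r_a>\sqrt L$, which does not affect any moment of $Z\le L^2$ in the limit. Dividing the
occupied sites of each shell evenly splits $X_a$ into two independent parts, each with variance
between $c\sigma^2r_a^{-3}$ and $C\sigma^2$.

Sums of centered uniform variables are symmetric and log-concave. Such a density with variance
$s^2$ is at most $Cs^{-1}\exp(-c|x|/s)$, and at least $c/s$ on $|x|\le cs$~\cite{LV}. This
gives the first bound. The second follows from
$\|(p*\tilde p)'\|_\infty\le2\|p\|_\infty\|\tilde p\|_\infty$ for unimodal $\tilde p$.

The \emph{core} of bond $i$ is $\{i-1,\dots,i+2\}$, or $\{i,i+1\}$ if $\lambda=0$. We use the
variables
\begin{equation}
\begin{aligned}
 z&=\Delta_i=\delta_i+X_{i+1}-X_i+O(1),\\
 D_-&=\Delta_{i-1}=\delta_{i-1}+X_i-X_{i-1}+O(1),\\
 D_+&=\Delta_i+\Delta_{i+1}=\delta_i+\delta_{i+1}+X_{i+2}-X_i+O(1),
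\end{aligned}
\label{vars}
\end{equation}
whose $O(1)$ terms are fixed by the conditioning. Given $X_i$, the three are independent, with
densities at most $T/\sigma$. On $|z|<1$ the density of $z$ is at most
\begin{equation}
 \widetilde W_i=T\sigma^{-1}\exp(-c|\delta_i-X_i|/\sigma),\qquad\text{and}\qquad
 \E_{X_i}\widetilde W_i\le TW_i,\quad W_i\equiv\sigma^{-1}\exp(-c|\delta_i|/\sigma).
\label{W}
\end{equation}
Higher moments of $\widetilde W_i/W_i$ are bounded in the same way. By Lemma 1,
$N^{-1}\sum_iW_i$ converges in $L^2(\dd\phi)$.

\section*{S3.\ Spectrum of a dressed bond}

Up to a common constant, the doublet has energies $v_1=0$ and $v_2=z$. Each virtual state
$x\in\{-,+\}$ has energy $v_x=\pm D_x+b_x$, where $b_x$ is a bounded combination of couplings
inside the core, plus possibly $z$. The map from $(z,D_-,D_+)$ to the energy differences is
thus affine with unit Jacobian. The hopping graph is a four-vertex path if $n_{i-1}=n_{i+2}$,
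and a three-leaf star otherwise.

\textbf{Lemma 2.} \emph{Let $D=\min|D_\pm|$ be large and $|z|\le2$. Then
$\Omega=\sqrt{z^2+4}+O(1/D)$ in $C^2(\dd z)$, $m=\pm\Omega^{-1}(0,1,-1,0)+O(1/D)$, and
$|d_a|\le C(|z|+1/D)$. Both $\Omega$ and $m$ are uniformly Lipschitz in the on-site energies.
The minimum $e$ of $\Omega$ is attained at $z_*=O(1/D)$, and}
\begin{equation}
 e=2-\lambda^2(D_-^{-2}+D_+^{-2})+O(D^{-3}),\qquad
 \partial e/\partial D_\pm=2\lambda^2D_\pm^{-3}+O(D^{-4}).
\label{e}
\end{equation}

\emph{Proof.} Eliminating the virtual amplitudes gives $F_1(E)F_2(E)=1$, where
\[
 F_k(E)=E-v_k+\sum_{x\sim k}\frac{\lambda^2}{v_x-E}
\]
and the sum runs over the virtual states attached to $k$. For bounded $E$ this equation is
analytic in $(z,1/D_-,1/D_+)$. At $1/D_\pm=0$ it is the dimer equation, whose roots are at
least $2$ apart. The two eigenpairs are therefore analytic in these variables, which gives the
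statements on $\Omega$, $m$, $d$ and $z_*$. The minimum is nondegenerate, so $e$ is analytic
in $1/D_\pm$.

Expanding in $E$ gives $F_k=(1+\zeta_k)(E-\tilde v_k)+O(D^{-3})$, with
$\zeta_k=\lambda^2\sum_{x\sim k}D_x^{-2}$ and $\tilde v_k=v_k+O(1/D)$. Hence
\[
 \Omega^2=(\tilde v_2-\tilde v_1)^2+\frac4{(1+\zeta_1)(1+\zeta_2)}+O(D^{-3}).
\]
The first term vanishes at some $z=O(1/D)$, so $e=2-\zeta_1-\zeta_2+O(D^{-3})$. This is a
Taylor expansion in $1/D_\pm$ and may be differentiated. \hfill$\square$

\medskip
\textbf{Lemma 3.} \emph{Let $A(v)$ be a real symmetric matrix with diagonal $v$ and fixed
nonzero hoppings on a three-vertex path, a four-vertex path, or a three-leaf star. Let $\Omega$
be the difference of two of its ordered eigenvalues. The image under $\Omega$ of Lebesgue
measure on any bounded set of $v$ has a density in $L^2$.}

\emph{Proof.} Let $\psi,\varphi$ be orthonormal eigenvectors for the two eigenvalues $E,E'$.
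Where these are simple, $\partial\Omega/\partial v_x=\psi_x^2-\varphi_x^2$. Comparing such
gradients is a familiar step in decorrelation estimates~\cite{Klopp}. Call $(v,\psi,\varphi)$
\emph{critical} if $\psi_x^2=\varphi_x^2$ for all $x$.

(i) \emph{At a critical triple, $\psi$ has no zero and $E,E'$ are simple.} A zero on a leaf
forces a zero on its neighbor. So suppose that $\psi$, and with it $\varphi$, vanishes on an
inner vertex.

On a path, this vertex is adjacent to an end $a$. End components of eigenvectors do not vanish,
so $E=v_a=E'$. This contradicts the simplicity of the spectrum of a Jacobi matrix.

On the star, the vertex is the center $b$, and
$\sum_aA_{ba}\psi_a=\sum_aA_{ba}\varphi_a=0$. Divide the support into the leaves with
$\varphi_a=\psi_a$ and those with $\varphi_a=-\psi_a$. Both classes are nonempty by
orthogonality. The sum vanishes on each, so each contains two leaves. This is impossible with
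three leaves. Thus $\psi$ has no zero. Consequently $E$ and $E'$ differ from all leaf energies,
their eigenvectors are determined by the central component, and both are simple.

(ii) \emph{The Hessian there has rank at least two.} Write $\varphi=\Sigma\psi$ with $\Sigma$ a
diagonal sign matrix. The matrices $P=E-A$ and $Q=E'-\Sigma A\Sigma$ both have kernel
$\mathbb R\psi$. For a diagonal perturbation $u$, second-order perturbation theory gives
\[
 \partial_u^2(E-E')=2\langle u\psi,(P^+-Q^+)u\psi\rangle,\qquad P^+-Q^+=P^+(Q-P)Q^+,
\]
where $+$ denotes the pseudoinverse. By (i), $u\mapsto u\psi$ is bijective. The Hessian
therefore has the rank of
\[
 P-Q=(E-E')-G,\qquad G=A-\Sigma A\Sigma .
\]
Since $\Sigma G\Sigma=-G$, the eigenspaces of $G$ at $\pm(E-E')\ne0$ have equal dimension. The
kernel of $P-Q$ thus occupies at most half of the space. With three or four vertices the rank
is at least two. For a dimer the same count allows rank one.

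(iii) \emph{The density.} Near a critical point, the Morse lemma with parameters gives
coordinates in which $\Omega=\pm y_1^2\pm y_2^2+f(y')$. At fixed $y'$ the density is at most
$C(1+|\ln|\Omega-f(y')||)$, which is bounded in $L^2$. The triples over a closed box form a
compact set. So finitely many such neighborhoods cover the critical points, and outside them
some $|\partial\Omega/\partial v_x|\ge c$ almost everywhere. Along a coordinate line $\Omega$
is algebraic of bounded degree, being an eigenvalue of $A\otimes1-1\otimes A$. It takes almost
every value a bounded number of times, so this region contributes a bounded density.
\hfill$\square$

\section*{S4.\ Matching bounds}

Probabilities in this section are conditional as in Sec.~S2 and include the event $|z|<1$.
Fix a large $D_0$. Call a bond \emph{weakly dressed} if $D\ge D_0$, and \emph{strongly dressed}
otherwise. At $\lambda=0$ every bond counts as weakly dressed, and Lemma 2 holds without error
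terms.

For a weakly dressed bond, fix all fields except $X_{i+1}$. This fixes $D_\pm$ and $e$. Since
$\partial_z^2\Omega\asymp1$, the density of the splitting is at most
\begin{equation}
 \widetilde W_i\,(\Omega-e)^{-1/2}\,\mathbf 1(0<\Omega-e<1).
\label{fold}
\end{equation}
The part with $|z-z_*|>\tau$ has density at most $C_\tau\widetilde W_i$.

For a strongly dressed bond, the density $f_i$ of the splitting obeys
\begin{equation}
 \|f_i\|_2\le TW_i .
\label{L2}
\end{equation}
If both $|D_\pm|$ are below a large constant $D_1$, this follows from Eq.~\eqref{W} and Lemma 3,
summed over all pairs of eigenvalues. Otherwise let, say, $|D_-|<D_0$ and $|D_+|>D_1$. The
remote eigenvector has doublet weight $O(D_+^{-2})$ and is not selected, because the second
largest weight is at least $1/3$. The other three eigenvalues are analytic in $(z,D_-,1/D_+)$
and reduce to those of a three-vertex path at $1/D_+=0$. There each difference has, at every
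point, a nonzero gradient or a nondegenerate Hessian in $(z,D_-)$. Both conditions are open, so
step (iii) holds uniformly in the parameter $1/D_+$. Averaging over $D_+$ and $X_i$ gives
Eq.~\eqref{L2}.

The convolution $\int\dd t/\sqrt{t(t+r)}$ over $0<t<\tau-r$ equals $\ln(1/r)+O_\tau(1)$. Hence,
for $|a|,w\le1$,
\begin{equation}
 \iint_{[0,\tau]^2}\frac{\mathbf 1(|s-t-a|<w)}{\sqrt{st}}\,\dd s\,\dd t
 =2w\Big[\ln\frac1{\max(|a|,w)}+O_\tau(1)\Big].
\label{log}
\end{equation}
For bonds with disjoint cores, Eqs.~\eqref{fold}--\eqref{log} and the Cauchy--Schwarz
inequality give
\begin{align}
 \sup_\omega\Pr(|\Omega_i-\omega|<Cq)&\le TW_i\sqrt q,\label{one}\\
 \Pr(|\Omega_i-\Omega_j|<Cq)&\le TW_iW_j\,q\ln L.\label{two}
\end{align}
If one bond is strongly dressed, or has $|z-z_*|>\tau$, then $\ln L$ in Eq.~\eqref{two}
improves to $C_\tau\sqrt{\ln L}$. Indeed, that bond has an $L^2$ density, while the inverse
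square root convolved with the window has $L^2$ norm $O(q\sqrt{\ln L})$. When $\mu\ln L=O(1)$,
the expected number of such pairs tends to zero.

\section*{S5.\ The Poisson law (Theorem 1)}

It suffices to work along a subsequence on which $\sigma/\kappa$ has a limit in $[0,\infty]$
and the convergence in Lemma 1 holds for almost every $\phi$. Fix such a $\phi$. Then
$\sum_iW_i=O(N)$. Asymptotically, bonds with $|\delta_i|>b\sigma$ carry a fraction
$O(\exp(-cb))$ of this sum, and any interval of length $\tau L$ carries a fraction $O(\tau)$.
We may thus assume $|\delta_i|\le b\sigma$, and let $L\to\infty$, then $\tau\to0$, then
$b\to\infty$. Consider first $\alpha\le\alpha_c$, so that $K\to\infty$.

\subsection*{Typical pairs}

Call a long pair \emph{typical} if both bonds have
$|D_\pm|,|\Delta_{i\pm2}|,|\Delta_{i\pm3}|\ge\sqrt K$ and if, for $\lambda>0$,
\begin{equation}
 1/\ln K\le K^2|e_i-e_j|\le\ln K .
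\label{typ}
\end{equation}
This event does not involve $X_{i+1}$ or $X_{j+1}$. Its probability tends to one uniformly, as
follows.

If $\sigma/\kappa\to0$, Eq.~\eqref{curv} gives $|D_\pm|/K\to c_x$ and
$|\Delta_{i+r}|/K\to|r|c_x$ in probability. By Eq.~\eqref{e},
$K^2|e_i-e_j|\to2\lambda^2|c_x^{-2}-c_y^{-2}|$, which is bounded away from zero on
$\mathcal R$ when $\lambda>0$.

Otherwise $\sigma\asymp K$. Each listed detuning divided by $K$ is then tight and has
conditional density at most $T$. Up to $o(1)$ in probability, $K^2(e_j-e_i)$ equals
$\lambda^2(K/D_-)^2$ for bond $i$ plus terms independent of $X_{i-1}$. It is therefore tight and
does not concentrate at zero.

By Eqs.~\eqref{fold} and \eqref{log} and Cauchy--Schwarz, a weakly dressed pair is atypical and
matched with probability at most $CW_iW_jq\ln L\,\Pr(\text{atypical})^{1/2}$. Strongly dressed
bonds were handled in Sec.~S4. So the number $Z'$ of typical matched pairs satisfies
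$\E(Z-Z')\to0$. Distinct bonds in such pairs are at least four sites apart and have disjoint
cores.

\subsection*{Factorial moments}

The $k$th factorial moment of $Z'$ is a sum over ordered lists of $k$ distinct pairs. View each
list as a graph on its bonds and choose a spanning forest. Integrate out leaves with
Eq.~\eqref{one} until each tree is one edge, and then use Eq.~\eqref{two}. A component with $r$
bonds contributes
\[
 O\big(N^2q\ln L\,(N\sqrt q)^{r-2}\big)=O(\mu^{(r-2)/2}).
\]
Lists in which two pairs share a bond therefore contribute $o(1)$. Lists with two bonds closer
than $\tau L$ contribute $O(\tau)$.

For a remaining list, condition on everything except the $2k$ fields $X_{i+1}$. The pairs are
now independent. Let $\nu_i$ be the conditional density of $z$ at zero. By Sec.~S4 only
$|z|<\tau$ contributes. In that range, up to errors that vanish in our order of limits,
\[
 \Omega=e+\tfrac14(z-z_*)^2,\qquad |J^\perp|/q=|J^{zz}|/q,
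\]
and the density of $z$ is $\nu_i$, by Lemma 2 and Eq.~\eqref{dens}. The error in $\Omega-e$ is
relative, and it also holds for the first derivative. The splitting thus has density
$2\nu_i(\Omega-e_i)^{-1/2}$. By Eq.~\eqref{log}, a typical pair with one particle on each bond
is matched with probability
\begin{equation}
 8\nu_i\nu_j|J^{zz}_{ij}|\ln\frac1{\max(|e_i-e_j|,q)}
 \simeq8\gamma\,\nu_i\nu_j|J^{zz}_{ij}|\ln L ,
\label{pair}
\end{equation}
with error $o(1)\,T\sigma^{-2}q\ln L$. Here $\gamma=\alpha$ for $\lambda=0$. For $\lambda>0$,
Eqs.~\eqref{typ} and \eqref{scales} give Eq.~\eqref{gamma}. The restriction to typical pairs
can now be dropped at a cost of the same order.

\subsection*{Averaging}

It remains to average
$\prod_{\rm pairs}(|J^{zz}|/q)\prod_{\rm bonds}\sigma\nu_i\mathbf 1(n_i\ne n_{i+1})$. This
average is the joint density of the variables $\eta_i/\sigma$ at the points $-\delta_i/\sigma$,
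weighted by the couplings and indicators.

Let the positions $i/L$ tend to distinct limits. The data $(\eta_i/\sigma,n_i,n_{i+1})$ of
different bonds then converge in law. They become independent of one another and of the
coefficients $V_{ab}$ in the $J^{zz}$. For $\alpha>1/2$ this holds because $\eta_i$ is
approximated in $L^2$ by its finite-range part. For $\alpha\le1/2$ it is Lindeberg's central
limit theorem at fixed occupations: each term of $\eta_i/\sigma$ is $o(1)$, different bonds
share finitely many terms, and the conditional variances converge by Chebyshev's inequality.

By Eq.~\eqref{dens} the weighted densities are uniformly Lipschitz, so they converge locally
uniformly. The sum of four independent uniform variables on $[-1,1]$ has mean modulus
$14/15$~\cite{Letter}. The limit is therefore
\[
 \prod_{\rm pairs}\frac{7V}{30\,(y-x)^\alpha}\ \prod_{\rm bonds}\tfrac12P_x(-\delta_i/\sigma),
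\]
where $P_x$ is a probability density with exponential tails, continuous in both arguments.
Lemma 1 turns each sum over a bond into an integral, in which $P_x$ integrates to one. Each
pair contributes
\[
 8\cdot\frac7{30}\cdot\frac14\,\gamma\,VN^2q\ln L
 \iint_{\mathcal R}\frac{\rho(x)\rho(y)}{(y-x)^\alpha}\,\dd x\,\dd y
 \ \longrightarrow\ \mathcal C\gamma u .
\]
The $k$th factorial moment tends to $(\mathcal C\gamma u)^k$. This proves the Poisson limit at
almost every $\phi$, and hence after averaging over $\phi$. The mean also converges, because
$\E(Z|\phi)\le Cq\ln L\,(\sum_iW_i)^2+o(1)$ is uniformly integrable by Lemma 1.

\subsection*{The case $\alpha>\alpha_c$}

For $\lambda>0$, Theorem 2 gives $\Lambda=O(\mu)\to0$, as claimed.

For $\lambda=0$, the two-site cores of distinct singles are always disjoint and all edges equal
$2$. The argument above applies to $Z$ itself, except that isolation must be imposed. For
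$|z|<\tau$, isolation agrees with $|D_\pm|\ge1$ outside an event of probability $O(\tau)$ that
does not involve $X_{i+1}$. At $z=0$ we have $D_\pm=\eta_{i\pm1}-\eta_i+O(\kappa)$, and
$\kappa\to0$. The joint densities of $(\eta_{i-1},\eta_i,\eta_{i+1})$ converge as before. So
$P_x$ is replaced by the density of $\eta_i/\sigma$ on the event
$|\eta_{i\pm1}-\eta_i|\ge1$, whose total mass is $\theta$ \emph{for each bond}. Each pair thus
acquires the product of the factors of its two bonds; see the definition completed below.

\emph{Normalization of $\theta$.} The probability displayed before Theorem 1 is the one-bond
factor; call it $\theta_1$. The factor multiplying $\alpha$ in Theorem 1 and Table~\ref{tab} is
the pair factor $\theta_1^2$. That is, for $\lambda=0$ and $\alpha>\alpha_c$,
\[
 \gamma=\alpha\,\Pr\big(|\eta_{1}-\eta_0|\ge t_0,\ |\eta_{-1}-\eta_0|\ge t_0\ \big|\
 n_0\ne n_1\big)^2 .
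\]
\hfill$\square$

\section*{S6.\ The fragmented side (Theorem 2)}

Here $\sigma\asymp1$, $\kappa\to0$, and Eq.~\eqref{cond} holds automatically.

\subsection*{Upper bound}

We extend Eq.~\eqref{L2} to weakly dressed bonds. By symmetry take $D_0\le|D_-|\le|D_+|$, and
fix $X_i$ and $D_+$. By Eq.~\eqref{e}, $e$ is monotone in $D_-$ on each of two intervals, with
$|\partial e/\partial D_-|\ge\lambda^2|D_-|^{-3}$. By Eqs.~\eqref{dens} and \eqref{vars}, $e$
has density at most $T(1+|\delta_i|+|X_i|)^3$. Averaging Eq.~\eqref{fold} over $e$ then gives a
bounded density on a bounded interval. The cubic factor is absorbed by lowering $c$ in $W_i$.
Thus Eq.~\eqref{L2} holds for all singles, and
\[
 \Lambda\le Cq\,\E\sum_{i,j}\|f_i\|_2\|f_j\|_2\le Cq\,\E\Big(\sum_iW_i\Big)^2\le C\mu .
\]

\subsection*{Islands of two to four bonds}

It suffices to prove Eq.~\eqref{L2} for the lowest gap of an island starting at bond $i$, in a
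sector that is neither empty nor full. On at most five sites there are at most two particles or
at most two holes. Every function on the sector is then a polynomial of degree at most two in
the $n_a$. The fields and internal couplings therefore span all diagonal matrices, modulo
constants. Given $X_i$, the island conditions confine these variables to a set of bounded
diameter, on which their joint density is at most $\widetilde W_i$. The diagonal, modulo
constants, lies in a fixed bounded set and obeys the same density bound.

By step (iii) of Lemma 3 it remains to exclude critical triples. The Fock graph is connected,
has at least three vertices, and has hoppings $-1$. Its ground state $\psi$ is simple and
positive. Suppose that a first excited state has $\varphi^2=\psi^2$. The configurations packed
to the left and to the right are leaves. At a leaf $a$ with neighbor $b$,
\[
 v_a-E_0=\psi_b/\psi_a,\qquad v_a-E_1=\varphi_b/\varphi_a .
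\]
Since $E_1\ne E_0$, $\varphi$ changes sign between $a$ and $b$. Each of the two leaves is then a
nodal domain by itself, so there are at least three. But a first excited state without zeros
has at most two nodal domains~\cite{Nodal}. Hence there is no critical triple, and the gap has
a bounded density.

\subsection*{Lower bound}

For both bonds of a pair, require $n_{i-2}=1$, $n_{i-1}=n_{i+2}=0$ and $n_i\ne n_{i+1}$. Then
$H_i^\lambda$ is a Jacobi matrix with diagonal $h_a+X_a+O(q)$, up to a constant. The variances
of the $X_a$ lie between two constants, so their densities are bounded below near zero. If
$|\delta_i-1|<b$ with $b$ small, the three successive differences of the diagonal have joint
density at least $c$ on a fixed ball around $(1,1,1)$.

Inside it choose a small closed ball on which the middle difference is below $1$ and the outer
two are above $1$. The bond is then a single, provided the couplings inside the core are small,
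which has positive probability. The eigenpairs are analytic, and by Lemma 3 no eigenvalue
difference is locally constant. We may therefore shrink the ball so that the selected eigenvalues
keep their labels, $\nabla\Omega\ne0$, and $m$ is close to a fixed vector $m^0$. Here
$m^0\ne0$, because end components of Jacobi eigenvectors do not vanish.

With probability at least $c$, the couplings between the cores satisfy
$|\sum V_{ab}m^0_am^0_b|\ge c$, and then $|J^\perp|\ge cq$. Given these couplings, $\Omega_i$
and $\Omega_j$ are independent, with densities at least $c$ on a common interval. The pair is
thus matched with probability at least $cq$. By Lemma 1, the expected number of long pairs with
$|\delta_i-1|,|\delta_j-1|<b$ is at least $cN^2$. Hence $\Lambda\ge c\mu$. \hfill$\square$

\section*{S7.\ Absence of a second generation (Theorem 3)}

By Secs.~S4 and S5, the following hold outside an event whose limiting probability is
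arbitrarily small, for $k_0$ large and $\tau$ small. There are at most $k_0$ long matched
pairs. They are typical, and their bonds are distinct and at least $\tau L$ apart. Moreover,
$\max|z|\to0$ over these bonds, so $\max|d^i_a|\to0$ by Lemma 2.

Any choice of flips then creates potentials that are $o(1)$ everywhere. They are $o(q)$ at
distance $\tau L/2$ or more from the flipped bonds. By typicality, the bonds within distance
three of a matched bond stay nonresonant.

Take a union bound over lists of at most $k_0$ such pairs and over the at most $3^{2k_0}$
choices of flips. The lists have total probability $O(1)$ by Eq.~\eqref{two}. Let $(l,l')$ be a
long pair that is matched after the flips, and include its cores in $\mathcal B$. The added
potentials depend only on the conditioned data and on the fields of the listed bonds. For an
unlisted bond they change only the $O(1)$ terms in Eq.~\eqref{vars}, so Sec.~S4 applies to it
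after the flips. Summing over $(l,l')$ bounds the probability of each of the following cases:
\begin{itemize}
\item Exactly one of $l,l'$ is listed: $O(N\sqrt q)=o(1)$, by Eq.~\eqref{one}.
\item Neither is listed, and one is strongly dressed or has $|z|>1/2$:
$O(\mu\sqrt{\ln L})=o(1)$.
\item Neither is listed, and one lies within $\tau L$ of a listed bond: $O(\tau)$, by
Eq.~\eqref{two}.
\end{itemize}

In every other case both bonds see potentials of size $o(q)$, as do the members of the
original pairs. They are singles before and after the flips. By Lemma 2, their splittings and
$J^\perp$ change by $o(q)$. Such a pair can change status only if originally
\[
 \big|\,|\Omega_l-\Omega_{l'}|-|J^\perp_{ll'}|\,\big|=o(q).
\]
Repeat the first-moment calculation of Sec.~S5 with windows $(|J^\perp|\pm\tau q)_+$. The two
means differ by $O(\tau)$, which bounds the expected number of these borderline pairs. Letting
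$L\to\infty$, then $\tau\to0$, then $k_0\to\infty$ completes the proof. \hfill$\square$

\end{document}
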